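\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eqd}{\stackrel{\mathcal D}{=}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\rems}{\noindent\textbf{Remarks. }}

\title{A martingale proof of the limit theorem for the\\
on-line nearest-neighbour graph on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uniform random points arrive in the unit interval, and each is linked to the closest
earlier one. Penrose and Wade proved that, for $\alpha>1/2$, the centred sum of the
$\alpha$th powers of the edge lengths has a limit law described by fixed-point equations.
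We give a short proof of their theorem. Adding an explicit function of the current spacings
turns the total weight into a martingale, and the fluctuations of the added term tend to
zero. One argument covers all $\alpha>1/2$, and gives convergence almost surely and in every
$L^p$, $p<\infty$, with error $O(n^{1/2-\alpha})$ in norm.
\end{abstract}

\noindent
{\em Key words and phrases:} On-line nearest-neighbour graph; martingale; uniform spacings;
fixed-point equation.

\vskip 3mm
\noindent
{\em AMS Mathematics Subject Classification:} Primary: 60D05, 60F05; Secondary: 60F25, 60G42.

\section{Introduction}

The on-line nearest-neighbour graph (ONG) is a tree grown from a sequence of points by
attaching every newcomer to the closest point already present. It appears in \cite{bbcr} as
a model of a growing network. Take $n$ independent uniform points in $(0,1)^d$, and give an
edge of length $r$ the weight $r^\alpha$. For small $\alpha$ the total weight has Gaussian
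fluctuations: see Penrose \cite{mdp} for $\alpha<d/4$ and, for Poisson input, Trauthwein
\cite{trauthwein} for $\alpha\le d/2$. For $\alpha>d/2$ the long early edges dominate, and
the centred weight converges without rescaling.

Our subject is the main theorem of Penrose and Wade \cite{ong}, which establishes this
convergence for $d=1$ and identifies the limit law. (A one-sided variant of the model was
treated in \cite{total}.) Their proof deals separately with $\alpha<1$, $\alpha=1$ and
$\alpha>1$. In the first two cases it expands three expectations up to $o(1)$, proves
estimates for the binomial splitting of the sample, and applies the contraction theorem of
Neininger and R\"uschendorf \cite{nr}, in a Zolotarev metric, to a vector recurrence.
Wade \cite{wade} later proved $L^2$ convergence for all $d$ and $\alpha>d/2$, by resampling
a point and controlling the effect through Voronoi cells. For the law of the limit in $d=1$
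he refers to \cite{ong}.

The proof given here rests on one identity. To each gap between the points we assign an
explicit potential, chosen so that
\[
\text{total weight}+\text{total potential}=\text{constant}+\text{martingale}.
\]
The $n$th increment of the martingale is of order $n^{-\alpha}$, so the martingale converges
when $\alpha>1/2$. The total potential is a sum over uniform spacings, and Jensen's
inequality shows that its fluctuations are of order at most $n^{1/2-\alpha}$. Thus the limit
is an explicit series, and the fixed-point equations come from sorting its terms to the left
and right of the first point. The convergence proof needs no expansion of the mean, no
binomial estimates, no resampling and no limit theorem for recurrences.

Several ideas are borrowed. The use of two auxiliary graphs, with vertices at the ends of
the interval, comes from \cite{ong}. The closest precedent for the method is the analysis of
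Quicksort. There R\'egnier \cite{regnier} proved convergence by a martingale, and R\"osler
\cite{rosler91} represented the limit law by a series over the intervals that are split.
Bindjeme and Fill \cite{bf} write the terms of that series using differences of $x\log x$,
and split it at the first point just as we do. The uniqueness argument is R\"osler's
\cite{rosler91,rosler92}, and the representation of spacings by exponential variables is
classical \cite{pyke}. What we add is the identity above for the ONG, and the observation
that it reduces the theorem to a simple bound on spacings.

\section{Definitions and main results}
\label{sec:results}

Fix $\alpha>1/2$, and let $U_1,U_2,\ldots$ be independent and uniform on $(0,1)$. We run the
ONG from one of the three initial vertex sets $A_0=\emptyset$, $A_1=\{0\}$, $A_2=\{0,1\}$.
For $k\in\{0,1,2\}$ set
\[
\OO_n^{(k)}:=\sum_{i=1}^n \mathrm{dist}\bigl(U_i,\,A_k\cup\{U_1,\ldots,U_{i-1}\}\bigr)^\alpha,
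\qquad \tO_n^{(k)}:=\OO_n^{(k)}-E\OO_n^{(k)},
\]
where the distance to the empty set counts as $0$. Then $\OO_n^{(0)}$ is the total weight
of the ONG on $(U_1,\ldots,U_n)$.

We next write down the fixed-point equations. If $\alpha\ne1$, let
\begin{equation}
\label{mu}
\mu_2:=\frac{2^{-\alpha}}{\alpha-1},\qquad
\mu_1:=\frac{1+\mu_2}{\alpha},\qquad
\mu_0:=\frac{2\mu_1}{1+\alpha},
\end{equation}
and for $u\in(0,1)$ let
\begin{align*}
b_2(u)&:=\min\{u,1-u\}^\alpha+\mu_2\bigl(u^\alpha+(1-u)^\alpha-1\bigr),\\
b_1(u)&:=(1+\mu_2)u^\alpha+\mu_1\bigl((1-u)^\alpha-1\bigr),\\
b_0(u)&:=\mu_1\bigl(u^\alpha+(1-u)^\alpha\bigr)-\mu_0.
\end{align*}
If $\alpha=1$, let $h(u):=\frac u2\log u+\frac{1-u}2\log(1-u)$ and
\[
b_2(u):=h(u)+\min\{u,1-u\},\qquad b_1(u):=h(u)+\tfrac u2,\qquad b_0(u):=h(u)+\tfrac14.
\]
In both cases each $b_k$ is bounded and has integral zero over $(0,1)$. For $\alpha\neq1$
this is exactly what (\ref{mu}) says, and for $\alpha=1$ it follows from $\int_0^1h=-1/4$.
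The equations, for a random vector $X=(X_0,X_1,X_2)$, are
\begin{equation}
\label{fixed}
\begin{pmatrix}X_0\\X_1\\X_2\end{pmatrix}\eqd
U^\alpha\begin{pmatrix}X_1^-\\X_2^-\\X_2^-\end{pmatrix}
+(1-U)^\alpha\begin{pmatrix}X_1^+\\X_1^+\\X_2^+\end{pmatrix}
+\begin{pmatrix}b_0(U)\\b_1(U)\\b_2(U)\end{pmatrix}.
\end{equation}
Here $U$ is uniform on $(0,1)$, the vectors $X^-,X^+$ are copies of $X$, and $U,X^-,X^+$ are
independent. We write $\gamma$ for Euler's constant and $\lambda:=\log2$.

\begin{theorem}
\label{main}
Let $\alpha>1/2$. There is a centred random vector $X=(X_0,X_1,X_2)$, with all moments
finite, for which the following hold.
\begin{itemize}
\item[(i)] For each $k$, $\tO_n^{(k)}\to X_k$ almost surely, and
$\|\tO_n^{(k)}-X_k\|_p=O(n^{1/2-\alpha})$ for each $p\in[2,\infty)$. In particular,
$(\tO_n^{(0)},\tO_n^{(1)},\tO_n^{(2)})$ converges in distribution to $X$.
\item[(ii)] The law of $X$ is the only centred square-integrable solution of (\ref{fixed}).
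The marginal laws are likewise the only such solutions of its rows, read as three scalar
equations.
\item[(iii)] If $\alpha=1$, then almost surely and in every $L^p$, $p<\infty$,
\[
\OO_n^{(0)}-\tfrac12(\gamma+\log n)+\tfrac14\to X_0.
\]
The variances and third moments are those in Table \ref{moments}, and
\begin{gather*}
\Cov(X_1,X_2)=\frac{9+6\lambda}{32}-\frac{\pi^2}{24},\qquad
\Cov(X_0,X_2)=\frac{7+4\lambda}{24}-\frac{\pi^2}{24},\\
\Cov(X_0,X_1)=\frac{35+10\lambda}{96}-\frac{\pi^2}{24}.
\end{gather*}
\item[(iv)] If $\alpha>1$, then $\OO_n^{(k)}\to W_k:=\mu_k+X_k$ almost surely and in every
$L^p$, $p<\infty$. With the same conventions as in (\ref{fixed}),
\begin{align*}
W_0&\eqd U^\alpha W_1^-+(1-U)^\alpha W_1^+,\\
W_1&\eqd U^\alpha W_2^-+(1-U)^\alpha W_1^++U^\alpha,\\
W_2&\eqd U^\alpha W_2^-+(1-U)^\alpha W_2^++\min\{U,1-U\}^\alpha,
\end{align*}
and these equations have no other square-integrable solution.
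\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|l|}
\hline
$k$ & $\Var[X_k]$ & $E[X_k^3]$\\
\hline
$0$ & $\frac{19+4\lambda}{48}-\frac{\pi^2}{24}\approx0.042362$ &
$\frac{\zeta(3)}4-\frac{\pi^2}{384}-\frac{\lambda^2}{48}+\frac{13\lambda-59}{192}\approx0.00444287$\\
$1$ & $\frac{3+\lambda}{8}-\frac{\pi^2}{24}\approx0.050410$ &
$\frac{\zeta(3)}4-\frac{\pi^2}{192}-\frac{\lambda^2}{24}+\frac{2\lambda-5}{16}\approx0.00323456$\\
$2$ & $\frac{1+\lambda}{4}-\frac{\pi^2}{24}\approx0.012053$ &
$\frac{\zeta(3)}4-\frac{\pi^2}{64}-\frac{\lambda^2}{8}+\frac{9\lambda-9}{32}\approx-0.00005733$\\
\hline
\end{tabular}
\caption{Moments of the limits when $\alpha=1$.}
\label{moments}
\end{table}

\rems
(a) Theorem \ref{main} contains the main result of \cite{ong} (Theorem 2.2 there) and its
joint version (Theorem 4.1 there). In the notation of that paper, $\OO_n^{(0)}$,
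$\OO_n^{(1)}$ and $1+\OO_n^{(2)}$ are the weights $\OO^{1,\alpha}$ of $\U_n$, $\U_n^0$ and
$\U_n^{0,1}$, while
\[
(X_0,X_1,X_2)=(\tilde G_\alpha,\tilde H_\alpha,\tilde J_\alpha),\qquad
(W_0,W_1,W_2)=(W(1,\alpha),H_\alpha,J_\alpha).
\]

(b) For $1/2<\alpha\le1$, the convergence stated in \cite{ong} is in distribution, and that
in \cite{wade} is in $L^2$. Our argument gives the stronger part (i), but unlike that of
\cite{wade} it is specific to one dimension.

(c) The third moments are given only numerically in \cite{ong}. In the March 2006 version
of that paper, the formula for $\Cov(\tilde G_1,\tilde H_1)$ has the denominator $48$ in
place of $96$. The decimal value printed there agrees with ours.

\section{The ONG on the unit interval}
\label{sec:proof}

\subsection{Notation}

Constants $C$ may depend on $\alpha$ and on the exponents $p,q$, but on nothing else. For
$2\le p<\infty$ and martingale differences $D_i\in L^p$, Burkholder's inequality
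\cite[Theorem 2.10]{hh} states that $\|\sum_iD_i\|_p\le C\|(\sum_iD_i^2)^{1/2}\|_p$. With the
triangle inequality in $L^{p/2}$ this gives
\begin{equation}
\label{burk}
\Bigl\|\sum_iD_i\Bigr\|_p^2\le C\sum_i\|D_i\|_p^2.
\end{equation}
For convergence in distribution only $p=2$ is needed, and then (\ref{burk}) is just
orthogonality.

The first $n$ points cut $[0,1]$ into $n+1$ \emph{gaps}. The \emph{type} of a gap is the
number of its endpoints that are vertices. Starting from $A_k$, the initial gap has type
$k$. The type of the $j$th gap from the left at time $n$ is not random, since only $0$ and
$1$ can fail to be vertices.

We measure relative position in a gap from its vertex if it has type $1$, and from its left
end otherwise. Suppose that a point falls at relative position $u$ in a gap of type $k$ and
length $t$. Its nearest earlier vertex, if there is one, is an endpoint of that gap. So it
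adds weight $t^\alpha w_k(u)$ and leaves two gaps, of lengths $tu$ and $t(1-u)$ and of types
$k_-$ and $k_+$ respectively, where
\[
\begin{array}{c|ccc}
k&0&1&2\\ \hline
w_k(u)&0&u^\alpha&\min\{u,1-u\}^\alpha\\
(k_-,k_+)&(1,1)&(2,1)&(2,2)
\end{array}
\]

The \emph{potential} of a gap of type $k$ and length $x$ is
\[
g_k(x):=\mu_kx^\alpha+\theta(x).
\]
Here $\theta:=0$ if $\alpha\ne1$, while for $\alpha=1$ we take $\theta(x):=\frac12x\log x$
and $(\mu_0,\mu_1,\mu_2):=(\frac14,\frac12,0)$. The motivation is that, when $\alpha>1$,
$g_k(x)$ turns out to be the expected weight of all future edges in the gap. We use two
identities, both checked by substitution:
\begin{align}
g_k(tx)&=t^\alpha g_k(x)+x\,\theta(t)\qquad(t,x>0),\label{scale}\\
b_k(u)&=w_k(u)+g_{k_-}(u)+g_{k_+}(1-u)-g_k(1).\label{toll}
\end{align}

\subsection{Spacings}

Let $S_1,\ldots,S_m$ be the lengths, from left to right, of the gaps formed by $m-1$
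independent uniform points. Write $H_m:=\sum_{j=1}^m1/j$.

\begin{lemma}
\label{spacings}
Let $\Phi:=\sum_{j=1}^mg_{k_j}(S_j)$, where $k_1,\ldots,k_m\in\{0,1,2\}$ are non-random.
\begin{itemize}
\item[(i)] $E\sum_jS_j^q\le Cm^{1-q}$ for $q>0$.
\item[(ii)] $\|\Phi-E\Phi\|_p\le Cm^{1/2-\alpha}$ for $2\le p<\infty$.
\item[(iii)] If $\alpha=1$, then $E\Phi=m^{-1}\sum_j\mu_{k_j}+\frac12(1-H_m)$.
\end{itemize}
\end{lemma}

\proof
Let $T$ be a Gamma$(m,1)$ variable independent of $S=(S_1,\ldots,S_m)$. It is classical
\cite{pyke} that $TS_1,\ldots,TS_m$ are independent exponential variables of mean $1$. Also
$ET^q=\Gamma(m+q)/\Gamma(m)\ge m^q/C$. Part (i) follows from
$ET^q\cdot E\sum_jS_j^q=m\Gamma(1+q)$.

Put $Z:=\sum_jg_{k_j}(TS_j)$. Its summands are independent and have all moments, so
$\|Z-EZ\|_p\le Cm^{1/2}$ by (\ref{burk}). By (\ref{scale}) and $\sum_jS_j=1$ we have
$Z=T^\alpha\Phi+\theta(T)$, whence
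\[
E[Z-EZ\mid S]=(\Phi-E\Phi)\,ET^\alpha.
\]
Conditional expectation does not increase the $L^p$ norm, and (ii) follows.

If $\alpha=1$, then $E\theta(T)=\Gamma'(m+1)/(2\Gamma(m))=\frac m2(H_m-\gamma)$. The case
$m=1$ of this formula gives $EZ=\sum_j\mu_{k_j}+\frac m2(1-\gamma)$. Now (iii) follows from
$EZ=mE\Phi+E\theta(T)$. $\square$

\subsection{The martingale}

Start from $A_k$. Let $\Phi_n^{(k)}$ be the sum of the potentials of the gaps at time $n$, so
that $\Phi_0^{(k)}=\mu_k$. Let $L_i$ and $K_i$ be the length and type of the gap into which
$U_i$ falls, and let $V_i$ be the relative position of $U_i$ in that gap. Set
\begin{equation}
\label{series}
M_n^{(k)}:=\sum_{i=1}^nL_i^\alpha\,b_{K_i}(V_i).
\end{equation}

\begin{lemma}
\label{mart}
For $n\ge0$,
\begin{equation}
\label{key}
\OO_n^{(k)}+\Phi_n^{(k)}=\mu_k+M_n^{(k)}.
\end{equation}
Moreover $M_n^{(k)}$ is a centred martingale. It converges almost surely to a centred limit
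$X_k$, and $\|M_n^{(k)}-X_k\|_p\le Cn^{1/2-\alpha}$ for $n\ge1$ and $2\le p<\infty$.
\end{lemma}

\proof
Drop the index $i$ from $L_i,K_i,V_i$. The arrival of $U_i$ changes the left side of
(\ref{key}) by
\[
L^\alpha w_K(V)+g_{K_-}(LV)+g_{K_+}(L(1-V))-g_K(L).
\]
Apply (\ref{scale}) with $t=L$ to the last three terms. The multiples of $\theta(L)$ cancel,
and by (\ref{toll}) what remains is $L^\alpha b_K(V)$. This proves (\ref{key}).

Given $U_1,\ldots,U_{i-1}$ and the gap that receives $U_i$, the position $V_i$ is uniform on
$(0,1)$. Each $b_j$ has integral zero, so the terms of (\ref{series}) are martingale
differences. A gap is hit with probability equal to its length, so Lemma \ref{spacings}(i)
with $m=i$ gives
\[
EL_i^{\alpha p}=E\sum_{j=1}^iS_j^{1+\alpha p}\le Ci^{-\alpha p}.
\]
Since the $b_j$ are bounded, (\ref{burk}) yields, for $N>n\ge1$,
\[
\|M_N^{(k)}-M_n^{(k)}\|_p^2\le C\sum_{i>n}i^{-2\alpha}\le Cn^{1-2\alpha}.
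\]
Hence the martingale converges in $L^p$ at the stated rate, and almost surely by the
martingale convergence theorem. $\square$

\subsection{Proof of Theorem \ref{main}}

Let $X_0,X_1,X_2$ be the limits in Lemma \ref{mart}. They are centred and have all moments.

\medskip\noindent
{\bf Part (i).} Subtracting expectations in (\ref{key}) gives
\[
\tO_n^{(k)}-X_k=\bigl(M_n^{(k)}-X_k\bigr)-\bigl(\Phi_n^{(k)}-E\Phi_n^{(k)}\bigr).
\]
Both terms on the right are $O(n^{1/2-\alpha})$ in $L^p$, by Lemmas \ref{mart} and
\ref{spacings}(ii). For almost sure convergence, take $p$ with $p(\alpha-1/2)>1$ and use
Markov's inequality and the Borel--Cantelli lemma.

\medskip\noindent
{\bf Part (ii).} Write $U=U_1$. List the later points that fall to the left of $U$ in order
of arrival, and map them by $x\mapsto(U-x)/U$. Do the same on the right with
$x\mapsto(x-U)/(1-U)$. Both maps send the vertex $U$ to $0$. The two lists are almost surely
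infinite. Given $U$ and the side on which each point falls, their entries are independent
and uniform on $(0,1)$. So the lists are independent copies of $(U_i)_{i\ge1}$, independent
of $U$. We mark quantities computed from them by $-$ and $+$.

Let $N$ be the number of $U_2,\ldots,U_n$ to the left of $U$. Sorting the terms of
(\ref{series}) by side, we get, for each $k$ and $n\ge1$,
\[
M_n^{(k)}=b_k(U)+U^\alpha M_N^{(k_-),-}+(1-U)^\alpha M_{n-1-N}^{(k_+),+}.
\]
The reflection on the left does not affect the terms, because $b_0$ and $b_2$ are symmetric
about $1/2$ and position in a gap of type $1$ is measured from its vertex. Letting
$n\to\infty$ gives, almost surely for all three $k$,
\begin{equation}
\label{split}
X_k=U^\alpha X_{k_-}^-+(1-U)^\alpha X_{k_+}^++b_k(U).
\end{equation}
This proves (\ref{fixed}).

For uniqueness, take any coupling $(Y,Y')$ of two centred square-integrable solutions, and
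let $\delta:=\max_kE(Y_k-Y_k')^2$. Insert two independent copies of the pair, and one common
$U$, into the right side of (\ref{fixed}). The result is another coupling of the same two
laws. The terms $b_k(U)$ cancel in the difference and the cross term has mean zero, so the
new value of $\delta$ is at most
\[
\bigl(EU^{2\alpha}+E(1-U)^{2\alpha}\bigr)\delta=\frac{2\delta}{2\alpha+1}.
\]
As $\alpha>1/2$, iteration drives $\delta$ to zero, and the laws coincide. Each row of
(\ref{fixed}) involves just one coordinate of $X^-$ and one of $X^+$, so the same argument
applies to the scalar equations.

\medskip\noindent
{\bf Part (iii).} Let $\alpha=1$, $k=0$ and $n\ge1$. Two gaps have type $1$ and the others
have type $2$. By (\ref{key}) and Lemma \ref{spacings}(iii),
\[
E\OO_n^{(0)}=\mu_0-E\Phi_n^{(0)}=\frac{H_{n+1}}2-\frac14-\frac1{n+1}
=\frac{\gamma+\log n}2-\frac14+O(n^{-1}).
\]
The convergence now follows from (i). The moments come from taking powers in (\ref{split}),
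and the arithmetic is in the Appendix.

\medskip\noindent
{\bf Part (iv).} Let $\alpha>1$. Lemma \ref{spacings}(i) gives
$E\Phi_n^{(k)}=O(n^{1-\alpha})$, so $E\OO_n^{(k)}\to\mu_k$ by (\ref{key}), and the
convergence follows from (i). By (\ref{toll}), adding $\mu_k$ to (\ref{split}) turns it into
\[
W_k=U^\alpha W_{k_-}^-+(1-U)^\alpha W_{k_+}^++w_k(U),
\]
as required. Taking expectations for $k=2,1,0$ in turn shows that every square-integrable
solution has means $\mu_k$, so uniqueness follows from (ii). $\square$

\section*{Appendix: moments for $\alpha=1$}

Let $c_{jk}:=E[X_jX_k]$ and $t_k:=E[X_k^3]$. Abbreviate $b_k(U)$ and $h(U)$ to $b_k$ and $h$.
In (\ref{split}) the vectors $X^\pm$ are centred and independent of each other and of $U$.
Therefore
\begin{align}
c_{jk}&=\tfrac13\bigl(c_{j_-k_-}+c_{j_+k_+}\bigr)+E[b_jb_k],\label{second}\\
t_k&=\tfrac14\bigl(t_{k_-}+t_{k_+}\bigr)+3c_{k_-k_-}E[U^2b_k]
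+3c_{k_+k_+}E[(1-U)^2b_k]+E[b_k^3].\label{third}
\end{align}

Put $\rho:=\min\{U,1-U\}$. Then $b_0=h+\frac14$, $b_1=b_0+\frac12(U-\frac12)$ and
$b_2=h+\rho$. On expanding, all the integrals needed have the elementary form
$\int u^i(\log u)^j\,\ud u$, with three exceptions. Two of them are the derivatives
$\partial_s\partial_tB(2,2)$ and $\partial_s^2\partial_tB(3,2)$ of the beta function $B(s,t)$:
\begin{align*}
I&:=\int_0^1u(1-u)\log u\log(1-u)\,\ud u=\frac{37}{108}-\frac{\pi^2}{36},\\
I'&:=\int_0^1u^2(1-u)(\log u)^2\log(1-u)\,\ud u
=\frac{\zeta(3)}6+\frac{7\pi^2}{432}-\frac{439}{1152}.
\end{align*}
For the third, write $u^2(1-u)=\frac12v-\frac14(v^2)'$ with $v=u(1-u)$, and integrate by parts:
\begin{align*}
\int_0^{1/2}u^2(1-u)\log u\log(1-u)\,\ud u
&=\frac I4-\frac{\lambda^2}{64}
+\frac14\Bigl(\int_{1/2}^1-\int_0^{1/2}\Bigr)u^2(1-u)\log u\,\ud u\\
&=\frac I4-\frac{\lambda^2}{64}+\frac{5\lambda}{384}-\frac{11}{1536}.
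\end{align*}
These give
\begin{gather*}
E[h^2]=\frac5{24}-\frac{\pi^2}{72},\qquad
E[h^3]=\frac{\zeta(3)}8+\frac{7\pi^2}{576}-\frac7{24},\qquad
E[U^2h]=-\frac{11}{144},\\
E[h\rho]=\frac\lambda{24}-\frac5{48},\qquad
E[h\rho^2]=\frac\lambda{24}-\frac1{18},\qquad
E[h^2\rho]=\frac{14+\lambda-3\lambda^2-\pi^2}{144}.
\end{gather*}

Set $\beta:=\frac7{48}-\frac{\pi^2}{72}$. Since $h$ and $\rho$ are symmetric about $U=1/2$,
\begin{gather*}
E[b_0^2]=E[b_0b_1]=\beta,\qquad E[b_1^2]=\beta+\tfrac1{48},\\
E[b_0b_2]=E[b_1b_2]=\beta+\tfrac{\lambda-1}{24},\qquad
E[b_2^2]=\beta+\tfrac\lambda{12}-\tfrac1{16}.
\end{gather*}
Solving (\ref{second}) in the order $c_{22},c_{12},c_{11},c_{02},c_{01},c_{00}$ gives the
stated variances and covariances. Next,
\begin{gather*}
E[U^2b_0]=\tfrac1{144},\quad E[U^2b_1]=\tfrac7{144},\quad
E[(1-U)^2b_1]=-\tfrac5{144},\quad E[U^2b_2]=-\tfrac1{288},\\
E[b_0^3]=\tfrac{\zeta(3)}8+\tfrac{\pi^2}{576}-\tfrac16,\qquad
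E[b_1^3]=E[b_0^3]+\tfrac1{192},\\
E[b_2^3]=\tfrac{\zeta(3)}8-\tfrac{5\pi^2}{576}-\tfrac{\lambda^2}{16}
+\tfrac{7\lambda}{48}-\tfrac{13}{96}.
\end{gather*}
Thus (\ref{third}) becomes
\[
t_2=2E[b_2^3]-\frac{c_{22}}{24},\qquad
t_1=\frac{t_2}3+\frac{7c_{22}-5c_{11}}{36}+\frac43E[b_1^3],\qquad
t_0=\frac{t_1}2+\frac{c_{11}}{24}+E[b_0^3],
\]
which yields the last column of Table \ref{moments}. $\square$

\end{document}
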